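# A short proof of Blasiak's symmetric-square theorem for induced W-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blasiak proved that the Hecke algebra analogue of the projection $T^2_{\rm red}V\otimes E\to S^2_{\rm red}V\otimes E$, where $V$ is the defining representation of $\mathcal S_n$, approximately preserves canonical bases. We give a two-step proof that uses only the defining properties of those bases. The proof works for every Coxeter group and computes the error terms exactly.

## 1. Statement and background

### Canonical bases

Put $A=\mathbb Z[u,u^{-1}]$ and $[2]=u+u^{-1}$. Let $(W,S)$ be a Coxeter system. Its Hecke algebra $H$ has $A$-basis $\{T_w\}$, with $T_xT_y=T_{xy}$ when lengths add and $(T_t-u)(T_t+u^{-1})=0$ for $t\in S$. The bar involution is the ring automorphism with $\bar u=u^{-1}$ and $\overline{T_t}=T_t^{-1}$. It fixes $T_t+u^{-1}$.

For $J\subseteq S$, let $H_J$ be the parabolic subalgebra and $W^J$ the set of minimal representatives of the cosets $wW_J$. We write $\otimes_J$ for $\otimes_{H_J}$.

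A *$W_J$-graph* is an $H_J$-module $E$ with an $A$-basis $\Gamma$, descent sets $L(\gamma)\subseteq J$ and integers $\mu(\delta,\gamma)$ such that, for $t\in J$,

$$
T_t\gamma=\begin{cases}u\gamma & \text{if } t\in L(\gamma),\\[2pt]
-u^{-1}\gamma+\displaystyle\sum_{\delta:\;t\in L(\delta)}\mu(\delta,\gamma)\,\delta & \text{if } t\notin L(\gamma).\end{cases}\tag{1}
$$

Give $E$ the semilinear bar involution fixing $\Gamma$. Each $T_t+u^{-1}$ acts by a bar-invariant matrix, so $\overline{h\otimes e}=\bar h\otimes\bar e$ is a well-defined involution of $H\otimes_JE$.

The *standard basis* of $H\otimes_JE$ is $\{T_x\otimes\gamma: x\in W^J,\ \gamma\in\Gamma\}$. We write

$$m\equiv m'\quad\text{if all standard coordinates of } m-m' \text{ lie in } u^{-1}\mathbb Z[u^{-1}].$$

The *canonical basis* of Howlett and Yin [HY, Theorem 5.1] is defined by two standard facts.

* **(E)** Each $T_x\otimes\gamma$ is congruent to a bar-invariant element, and these elements form an $A$-basis.
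* **(U)** Congruent bar-invariant elements are equal.

We use nothing else about canonical bases. The usual proofs of (E) and (U) are recalled in the appendix.

### Blasiak's theorem

Fix $K\subset S$ and $s\in S\setminus K$ commuting with every element of $K$. Put $I=K\cup\{s\}$. Since $W_I=\langle s\rangle\times W_K$, we have $W^K=W^I\sqcup W^Is$.

Let $E=A\Gamma$ be any $W_I$-graph. Put $\Gamma^-=\{\gamma: s\in L(\gamma)\}$ and $\Gamma^+=\Gamma\setminus\Gamma^-$. We study the map

$$\beta: M=H\otimes_KE\longrightarrow N=H\otimes_IE,\qquad h\otimes e\longmapsto h\otimes e,$$

which commutes with bar. Denote the canonical bases of $M$ and $N$ by $\{C_{x,\gamma}\}$ and $\{D_{w,\gamma}\}$. Let $\mathcal L^*$ be the $\mathbb Z[u^{-1}]$-span of the $D_{v,\delta}$ with $v\in W^I$ and $\delta\in\Gamma^-$.

Blasiak's case is $W=\mathcal S_n$, $s=s_1$, $K=\{s_3,\dots,s_{n-1}\}$. There $E$ is the restriction of an $\mathcal S_n$-graph or, in his affine version, the $W_I$-graph obtained from one by shifting the indices of the generators by $2$ modulo $n$. At $u=1$, the map $\beta$ becomes the projection onto the reduced symmetric square.

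**Theorem 1** (Blasiak [B, Theorem 8.8 and Corollary 8.9], for $\mathcal S_n$).

**(i)** *For $w\in W^I$,*

$$
\begin{array}{lll}
\beta(C_{ws,\gamma})=[2]D_{w,\gamma} & & \text{if }\gamma\in\Gamma^-,\\
\beta(C_{w,\gamma})=0 & \bmod \mathcal L^* & \text{if }\gamma\in\Gamma^-,\\
\beta(C_{ws,\gamma})=0 & \bmod \mathcal L^* & \text{if }\gamma\in\Gamma^+,\\
\beta(C_{w,\gamma})=D_{w,\gamma} & \bmod \mathcal L^* & \text{if }\gamma\in\Gamma^+.
\end{array}
$$

**(ii)** *After $1/[2]$ is adjoined to $A$, the module $M$ has a bar-invariant basis $\{c_{x,\gamma}\}$ for which these four formulas hold exactly. Its transition matrix to $\{C_{x,\gamma}\}$ tends to the identity as $u\to0$.*

### What is new

We prove an exact form of Theorem 1. Let $m(y,\delta;x,\gamma)\in\mathbb Z$ be the coefficient of $u^{-1}T_y\otimes\delta$ in $C_{x,\gamma}$, and put

$$R_{x,\gamma}=\sum_{v\in W^I,\ \delta\in\Gamma^-}m(vs,\delta;x,\gamma)\,D_{v,\delta}.$$

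This finite sum is a bar-invariant element of $\mathcal L^*$.

**Theorem 2.** *For $w\in W^I$,*

$$
\begin{array}{lll}
\text{(a)} & \beta(C_{w,\gamma})=D_{w,\gamma}+R_{w,\gamma} & \text{for all }\gamma\in\Gamma,\\[3pt]
\text{(b)} & \beta(C_{ws,\gamma})=\sum_{\delta\in\Gamma^-}\mu(\delta,\gamma)D_{w,\delta}+R_{ws,\gamma} & \text{for }\gamma\in\Gamma^+,\\[3pt]
\text{(c)} & \beta(C_{ws,\gamma})=[2]D_{w,\gamma} & \text{for }\gamma\in\Gamma^-.
\end{array}
$$

The only earlier proof of Theorem 1 that I know is Blasiak's. In the arXiv version, to which all numbering and comparisons here refer, it uses:

1. compatibility of induction with cellular submodules and quotients (Propositions 2.2 and 2.6);
2. transitivity of induced canonical bases (Proposition 3.7);
3. an auxiliary "sym-wedge" functor $Z^2$ and its compatibility with cellular subquotients (Theorem 8.1, Proposition 8.2 and Lemma 8.3);
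4. a lattice estimate (Lemma 8.6);
5. an analysis of a diagram of nine modules with exact columns (Theorem 8.7), followed by a diagram chase.

Hahn [H] later gave a functorial treatment of induction that covers the first two items. His functoriality theorem for canonical bases applies to maps preserving the standard lattices, which $\beta$ does not do when $\Gamma^-\ne\emptyset$.

The proof below needs no quotient graphs, transitivity, functor $Z^2$ or diagram chase. It also does not use the theorem that the induced basis is a $W$-graph. The saving comes from keeping the constant terms in the lattice estimate, after which bar invariance determines the answer. This proof and the exact formulas (a) and (b) are the new contributions.

The technique of computing constant terms and then applying (U) is classical [KL, So]. The degree count in Step 1 sharpens Blasiak's Lemma 8.6. The eigenspace observation in Step 2 is his Lemma 8.3, which we reprove in a line.

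## 2. Proof of Theorem 2

**Step 1: formulas (a) and (b).** For $v\in W^I$ and $\delta\in\Gamma$,

$$\beta(T_v\otimes\delta)=T_v\otimes\delta,\qquad \beta(T_{vs}\otimes\delta)=T_v\otimes T_s\delta.$$

By (1), these images have coordinates in $\mathbb Z[u^{-1}]$, with one exception: $\beta(T_{vs}\otimes\delta)=u\,T_v\otimes\delta$ when $\delta\in\Gamma^-$.

The coordinates of $C_{x,\gamma}-T_x\otimes\gamma$ involve only negative powers of $u$. So the only terms of this difference whose images are not $\equiv0$ are the integer multiples of $u^{-1}T_{vs}\otimes\delta$ with $\delta\in\Gamma^-$. Since $T_v\otimes\delta\equiv D_{v,\delta}$, we obtain

$$\beta(C_{x,\gamma})\equiv\beta(T_x\otimes\gamma)+R_{x,\gamma}.$$

Now $\beta(T_w\otimes\gamma)\equiv D_{w,\gamma}$ for all $\gamma$. For $\gamma\in\Gamma^+$, equation (1) gives $\beta(T_{ws}\otimes\gamma)\equiv\sum_{\delta\in\Gamma^-}\mu(\delta,\gamma)D_{w,\delta}$. Thus (a) and (b) hold as congruences. Both sides of each are bar-invariant, so they are equalities by (U).

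**Step 2: formula (c).** The element $\theta=T_s+u^{-1}$ is bar-invariant and central in $H_I$, and $T_s\theta=u\theta$. By (1), it maps $E$ into $E^-=A\Gamma^-$ and acts on $E^-$ as $[2]$. Conversely, $\theta e=[2]e$ forces $[2]e\in E^-$, hence $e\in E^-$. So $E^-$ is an eigenspace of a central element. It is therefore an $H_I$-submodule, and a $W_I$-graph with basis $\Gamma^-$.

Define two maps on $H\otimes_IE^-$ by

$$j(h\otimes e)=h\otimes e\in N,\qquad \iota(h\otimes e)=h\theta\otimes e\in M.$$

The map $\iota$ is well defined because $\theta$ commutes with $H_K$, while $T_s$ acts as $u$ on both $\theta$ and $E^-$. Both maps commute with bar, and $\beta\iota=[2]j$. On standard bases,

$$j(T_w\otimes\gamma)=T_w\otimes\gamma,\qquad \iota(T_w\otimes\gamma)=T_{ws}\otimes\gamma+u^{-1}T_w\otimes\gamma.$$

In particular, both maps preserve $\equiv$.

Let $B$ be the canonical basis element of $H\otimes_IE^-$ congruent to $T_w\otimes\gamma$. By (U), $j(B)=D_{w,\gamma}$ and $\iota(B)=C_{ws,\gamma}$. Hence

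$$\beta(C_{ws,\gamma})=\beta\iota(B)=[2]j(B)=[2]D_{w,\gamma}.\qquad\blacksquare$$

**Remark.** Take $K=\emptyset$ and let $\Gamma=\Gamma^-$ be a single vertex. Then $M=H$, and $\iota\beta$ is right multiplication by $T_s+u^{-1}$. Theorem 2 becomes the Kazhdan–Lusztig multiplication formula [KL]. So Blasiak's theorem is a version of that formula with coefficients in a $W_I$-graph.

## 3. Proof of Theorem 1

Part (i) consists of (c), together with (a) and (b) read modulo $\mathcal L^*$.

For (ii), let $\lambda_{x,\gamma}$ be the right-hand side listed in (i). Theorem 2 gives

$$\beta(C_{x,\gamma})=\lambda_{x,\gamma}+\sum_{v\in W^I,\ \delta\in\Gamma^-}n^{v,\delta}_{x,\gamma}\,D_{v,\delta},$$

where the $n^{v,\delta}_{x,\gamma}$ are integers that vanish when $x\in W^Is$ and $\gamma\in\Gamma^-$. Define a linear map $X$ and elements $c_{x,\gamma}$ by

$$XC_{x,\gamma}=\sum_{v\in W^I,\ \delta\in\Gamma^-}n^{v,\delta}_{x,\gamma}\,C_{vs,\delta},\qquad c_{x,\gamma}=\Bigl(1-\frac{X}{[2]}\Bigr)C_{x,\gamma}.$$

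The vanishing just noted gives $X^2=0$. So the $c_{x,\gamma}$ form a basis, with inverse transition matrix $1+X/[2]$. They are bar-invariant, and (c) gives $\beta(c_{x,\gamma})=\lambda_{x,\gamma}$. Finally, $X$ has integer entries and $1/[2]=u/(1+u^2)\to0$ as $u\to0$. $\blacksquare$

## 4. The approximation on cells

The main theorem is now proved. For completeness, we also derive Blasiak's description on cells of the resulting partition of the canonical basis.

Call $C_{x,\gamma}$ *symmetric* if $\lambda_{x,\gamma}\ne0$. This happens exactly when both or neither of the conditions

$$s\in L(\gamma),\qquad xs<x\tag{2}$$

hold. Blasiak calls the set of symmetric elements *combinatorial reduced sym*, and its complement *combinatorial wedge*. Recall that two canonical basis elements are in the same cell when they belong to the same submodules spanned by canonical basis elements.

**Proposition 3.** *Combinatorial reduced sym and combinatorial wedge are unions of cells.*

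*Proof.* Let $E'$ be the $W_I$-graph obtained from $E$ by adding $s$ to every descent set. Thus $H_K$ acts as before and $T_s$ acts as $u$. Consider the $H$-linear maps

$$H\otimes_KE^-\to M,\quad h\otimes e\mapsto h\otimes e,\qquad\qquad H\otimes_IE'\to M,\quad h\otimes e\mapsto h\theta\otimes e.$$

Exactly as for $j$ and $\iota$, fact (U) shows that they send canonical basis elements to canonical basis elements. Their images are spanned by the $C_{x,\gamma}$ satisfying the first and the second condition of (2), respectively. So each condition is constant on cells. $\blacksquare$

Now take Blasiak's case $W=\mathcal S_n$, with $\Gamma$ a Kazhdan–Lusztig left cell. The *word* of a permutation $z$ is $z^{-1}(1)\cdots z^{-1}(n)$. The *shape* $\operatorname{sh}$ of a word is the shape of its insertion tableau.

Suppose $\gamma$ is indexed by a permutation with word $a=a_1\cdots a_n$, so that $s\in L(\gamma)$ exactly when $a_1>a_2$. Let $a'$ and $a''$ be obtained by deleting the first letter and the first two letters of $a$. Let $k\in W_K$ be the element whose last $n-2$ letters are in the same relative order as $a''$. Let $b$ be the word of $y=xk$, and obtain $b'$ and $b''$ by deleting the letter $1$ and the letters $1,2$.

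The tableaux with which Blasiak labels the cell of $C_{x,\gamma}$ have the shapes in the two chains

$$\operatorname{sh}(a'')\subset\operatorname{sh}(a')\subset\operatorname{sh}(a),\qquad \operatorname{sh}(b'')\subset\operatorname{sh}(b')\subset\operatorname{sh}(b).\tag{3}$$

Call such a chain *vertical* if its second new box is strictly below its first. Otherwise the second box is strictly to the right of the first, and we call the chain *horizontal*.

**Proposition 4** (the rule of [B, Theorem 9.1(iii),(iv)]). *The element $C_{x,\gamma}$ is symmetric if and only if the chains in (3) are both vertical or both horizontal.*

*Proof.* Like Blasiak, we use the row bumping lemma [F, §1.1]: row-inserting $p$ and then $q\neq p$ gives a vertical chain exactly when $p>q$. Reversing a word with distinct letters transposes its shape [Sc]. Hence the first chain is vertical exactly when $a_1>a_2$, that is, when $s\in L(\gamma)$.

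Inverting a permutation preserves its shape [F, §4.1] and exchanges deletion of smallest letters with deletion of first letters. So the second chain is vertical exactly when $y(1)>y(2)$. Since $k$ fixes $1$ and $2$, this says $xs<x$. Now apply (2). $\blacksquare$

In the affine version [B, Theorem 9.3(iii),(iv)], the words $a'$ and $a''$ are formed by deleting last letters, and $s\in L(\gamma)$ means $a_{n-1}>a_n$. The bumping lemma then applies directly to the first chain, and the rest of the proof is unchanged. Parts (i) and (ii) of those two theorems concern maps other than $\beta$ and are not treated here.

## Appendix: proofs of (U) and (E)

These are the standard arguments. Let $F_r\subseteq H\otimes_JE$ be the span of the standard basis elements $T_y\otimes\delta$ with $\ell(y)<r$. The difference $\overline{T_x}-T_x$ is a combination of elements $T_z$ with $\ell(z)<\ell(x)$. Factoring each $z$ in $W^JW_J$ gives

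$$\bar\tau-\tau\in F_{\ell(x)}\qquad\text{for }\tau=T_x\otimes\gamma.\tag{4}$$

**(U).** In a nonzero bar-invariant element, choose a nonzero coordinate $p$ at some $T_x\otimes\gamma$ with $\ell(x)$ maximal. By (4), $\bar p=p$, so $p\notin u^{-1}\mathbb Z[u^{-1}]$. The element is therefore not congruent to $0$.

**(E).** By induction on $r=\ell(x)$, we find a bar-invariant element of $\tau+F_r$ congruent to $\tau$. The elements $B_i$ already found for smaller lengths form a basis of $F_r$, by unitriangularity. By (4), we can write $\bar\tau-\tau=\sum q_iB_i$. Applying bar gives $\bar q_i=-q_i$, so $q_i=p_i-\bar p_i$ with $p_i\in u^{-1}\mathbb Z[u^{-1}]$. Then $\tau+\sum p_iB_i$ is the required element. The resulting family is a basis, again by unitriangularity. $\blacksquare$
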